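# Sharp Length Scales for Diffraction in the Periodic Orbit Theory of Dispersing Billiards

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how long a periodic orbit (PO) of a dispersing billiard can be before diffraction affects its contribution to the trace formula at wavenumber $k$. The existing estimate, of order $k^{2/3}$, rests on unproved statistical assumptions. For billiards with finite horizon, and with PO's weighted by their squared stability amplitudes, we prove that PO's enter the penumbra at length $k^{1/3}$. The Fresnel correction to their amplitude sets in at length $k^{1/2}$, and beyond this length it suppresses the amplitude exponentially. Both exponents are sharp, and the limit laws are explicit. The proofs rest on a strong form of the Hannay–Ozorio de Almeida sum rule, which we establish for these billiards with an exponentially small error.

05.45.Mt, 03.65.Sq

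Dispersing billiards are a standard testing ground for Gutzwiller's trace formula, but the formula fails for an orbit which nearly touches a scatterer. Primack, Schanz, Smilansky and Ussishkin [1] derived the corrections needed in this region, the *penumbra*. They argued that the corrections apply to most PO's with more than about $k^{2/3}$ chords. Their argument assumes that long PO's cover phase space uniformly and that different chords are independent. In this Letter we shall prove precise versions of both assumptions, and show that the true thresholds are shorter: $k^{1/3}$ for entering the penumbra, and $k^{1/2}$ for a Fresnel correction of order one. We shall also compute this correction for a typical long orbit.

The conclusion that almost all PO's up to the Heisenberg length $O(k)$ are affected was developed in [2,3]. Its consequences for individual levels were estimated by Dahlqvist [4]. These arguments are heuristic. The transition widths used below are familiar from scattering theory [5], and the missing ingredient is the statistics of long PO's. The uniformity principle of Hannay and Ozorio de Almeida [6] is a theorem for smooth hyperbolic systems (see [7]). To our knowledge it has not been proved for a closed dispersing billiard, where tangencies make the dynamics discontinuous. Kangabire [8] recently evaluated a smoothed classical trace near one fixed grazing orbit. We use a similar smoothing, but must control all orbits as the period grows. Poisson and extreme value laws are known for trajectories with random initial conditions [9], but the PO's form a set of measure zero.

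We consider a flat torus with finitely many disjoint convex scatterers, whose boundary $\Gamma$ is $C^3$ and has curvature $K=1/R>0$. The horizon is finite, meaning that every straight line enters some scatterer. An example is the unit square torus with discs of radii $0.4$ and $0.25$ at its corner and center.

A collision is a point $x=(r,\varphi)$ of the phase space $\Omega$, where $r$ is arclength and $\varphi$ is the angle of reflection. Put $c=\cos\varphi$. The billiard map $T$ preserves $d\mu=c\,dr\,d\varphi/(2|\Gamma|)$. We average over PO's with $n$ chords by

$$\langle f\rangle_n=\sum_{T^nx=x}w(x)f(x),\qquad w(x)=|\det(DT^n(x)-1)|^{-1},\tag{1}$$

omitting exactly tangent orbits. Here $w$ is the square of Gutzwiller's stability factor. The *weight* of a set of PO's is the average of its indicator. Chord lengths $\tau$ lie between positive constants, so the length of an orbit is comparable to $n$.

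We take the diffraction rules from [1,2]. A reflection is in the penumbra when its grazing angle is below $(kR)^{-1/3}$. A direct chord is in the penumbra when the reflected ray joining the same end points is. Suppose that a chord makes a *passage* by a scatterer with a small gap $b$, at distances $z,z'$ from its ends, and put $\zeta=zz'/(z+z')$. To leading order, the reflected ray is deflected by $b/z+b/z'$, so its grazing angle is $b/(2\zeta)$. The penumbra condition is therefore

$$b<2\zeta\,(kR)^{-1/3}.\tag{2}$$

Each such passage multiplies the amplitude of the orbit by the Fresnel factor

$$\Phi(\nu)=\frac1{\sqrt{2i}}\int_{-\nu}^\infty e^{i\pi s^2/2}ds,\qquad \nu=b\Big(\frac{k}{\pi\zeta}\Big)^{1/2}.\tag{3}$$

Our sign of $\nu$ is opposite to that of [1].

The statistical estimate in [1] applies the condition $|l-kR|\lesssim(kR)^{1/3}$ to the angular momentum $l$ of the orbit's own chords. This is appropriate for glancing reflections. For direct chords it retains only $b\lesssim k^{-2/3}$, which is much narrower than both (2) and the zone $\nu\lesssim1$. This is the source of the new exponents.

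We now list the known properties of $T$ which the proofs use. The constants $C$, $\alpha>0$ and $\theta<1$ may change from line to line, and $\asymp$ means equality up to bounded factors. Let $S_0=\{c=0\}$ and $S_\pm=S_0\cup T^{\mp1}S_0$. Call a vector *rising* if $dr\,d\varphi\ge0$ and *falling* if $dr\,d\varphi\le0$.

(a) $DT$ maps rising vectors into a cone $\mathcal C^u$ whose slopes form a compact subset of $(0,\infty)$. For such vectors $|DT^jv|\ge C^{-1}\Lambda^j|v|$, where $\Lambda=1+2\tau_{\min}K_{\min}$. The same holds for $T^{-1}$, falling vectors and the mirror cone $\mathcal C^s$. The sets $S_-\setminus S_0$ and $S_+\setminus S_0$ consist of finitely many arcs with tangents in $\mathcal C^u$ and $\mathcal C^s$, respectively. Each arc continues, within its set, to a strictly monotone curve spanning $-\pi/2\le\varphi\le\pi/2$ [10, Ch. 4].

(b) At most $Cq$ singularity curves of $T^q$ meet at any point (Bunimovich; see [11]). Hence, for each $q$, every set of sufficiently small diameter meets at most $Cq$ domains of continuity of $T^q$.

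(c) Let $J^sT^n$ be the contraction factor in the stable direction. Then $\sum_A\sup_A|J^sT^n|\le C$ uniformly in $n$, where $A$ runs over the domains of continuity of $T^n$. This follows from [12, Prop. 3.15] at exponent one, where the pressure vanishes.

(d) Let $\|f\|_u$ be $\sup|f|$ plus the Lipschitz constant of $f$ along local unstable manifolds, and define $\|f\|_s$ likewise with stable manifolds. Then [10, Ch. 7; 13]

$$|\mu(f\cdot h\circ T^m)-\mu(f)\mu(h)|\le C\theta^m\|f\|_u\|h\|_s.\tag{4}$$

A *path* is a sequence $x_0,\dots,x_n$, with $x_j=T^jx_0$, which has no tangency. The *label* of a collision is the component of $\Omega\setminus(S_+\cup S_-)$ containing it. There are finitely many labels. The *itinerary* of a path is the list of labels of $x_1,\dots,x_{n-1}$. For $n=1$ it is the component of $\Omega\setminus S_+$ containing $x_0$. A family of paths is *separated* if their itineraries are distinct.

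All chords in one component of $\Omega\setminus S_\pm$ join the same two scatterers of the unfolded table. Their base points omit a fixed arc, so $r$ is an ordinary coordinate on the component. Two paths with a common itinerary thus have well defined differences $\Delta_j=y_j-x_j\in\mathbb R^2$, whose sizes are comparable to the distances in $\Omega$. They satisfy

$$\Delta_i\text{ rising}\ \Longrightarrow\ \Delta_j\in\mathcal C^u,\quad|\Delta_j|\ge C^{-1}\Lambda^{j-i}|\Delta_i|\qquad(j>i),\tag{5}$$

and the time reversed statement for falling $\Delta_i$. Indeed, a rising curve which meets a spanning curve of $S_+$ has its ends on opposite sides of it. The straight segment from $x_i$ to $y_i$ is therefore never cut under iteration, and (a) applies to its tangent vectors.

There is also an upper bound,

$$|\Delta_{j\pm1}|\le C\min\big(|\Delta_j|^{1/2},\ |\Delta_j|/c_{j\pm1}\big),\tag{6}$$

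in which $c_{j\pm1}$ may refer to either path. To see this, note that the direction $\vartheta$ of a chord, and the signed distance $\beta$ of its line from the origin, are Lipschitz functions of either collision. At fixed $\vartheta$ we have $|\partial\beta/\partial\varphi|=c/K$. Thus the two values of $\sin\varphi_{j\pm1}$ differ by at most $C|\Delta_j|$, which gives (6) for the $\varphi$ component. The $r$ component follows from $K\,dr=\pm d\vartheta\pm d\varphi$.

The derivative along a path has the standard form

$$DT^n=(-1)^n\begin{pmatrix}1/c_n&0\\0&1\end{pmatrix}M\begin{pmatrix}c_0&0\\0&1\end{pmatrix},\qquad M=V_nU_{n-1}V_{n-1}^2\cdots V_1^2U_0V_0,\tag{7}$$

$$U_j=\begin{pmatrix}1&\tau_j\\0&1\end{pmatrix},\qquad V_j=\begin{pmatrix}1&0\\K_j/c_j&1\end{pmatrix}.$$

Put $W=1/M_{12}$, which is invariant under time reversal, and write $W_{ij}$ for its value on $x_i,\dots,x_j$. All factors of $M$ have nonnegative entries. Multiplying out $U_0V_0$ gives $0<M_{11}/M_{12}-K_0/c_0\le1/\tau_0$. Hence $M_{11}\asymp M_{12}/c_0$, and similarly $M_{22}\asymp M_{12}/c_n$. Splitting the product at time $j$, or bounding every factor from below, we obtain

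$$W\asymp c_jW_{0j}W_{jn},\qquad W\le C\Lambda^{-n}.\tag{8}$$

Inverting (7) shows that $|J^sT^n|\asymp c_0W$, so $W\asymp|J^sT^{n-1}(x_1)|$ by (8). The domain of continuity of $T^{n-1}$ containing $x_1$ fixes all labels but the first. Therefore (c) implies

$$\sum W\le C\quad\text{for every separated family.}\tag{9}$$

The next two lemmas improve (9) under geometric constraints. The first uses the familiar competition between expansion and complexity [10,11].

**Lemma 1.** *If the initial points, or the final points, of a separated family of paths with $m$ chords lie in a set of diameter $s$, then $\sum W\le C(s^\alpha+\theta^m)$.*

*Proof.* By time reversal it suffices to treat initial points. Enlarging $s$ if necessary, assume $s\ge e^{-m}$. By (9) we may also assume that $s$ is small. Using (b), fix $q$ and $\delta$ such that any set of diameter $\delta$ produces at most $\Lambda^{q/2}$ label strings at times $1,\dots,q$. Let $\ell$ be the largest multiple of $q$ below $\gamma\log(1/s)$. We choose $\gamma<1/2$ so small that the factors $C^\ell$ below are at most $s^{-1/4}$.

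Consider first the paths with $c_1\cdots c_\ell\le s^{1/2}$. By (8) they have $W\le C^\ell s^{1/2}W_{\ell m}$. For each of the at most $C^\ell$ choices of the first $\ell$ labels, their tails are separated. By (9) their total contribution is $O(s^{1/4})$.

If two of the remaining paths have the same labels up to time $i\le\ell$, then (6) gives $|\Delta_i|\le C^\ell s^{1/2}\le\delta$. Applying the choice of $q$ to successive blocks, we find at most $\Lambda^{\ell/2}$ strings of the first $\ell$ labels. By (8) and (9), each string contributes at most $C\Lambda^{-\ell}$. The total is at most $C\Lambda^{-\ell/2}\le Cs^\alpha$. ∎

Call a path *$s$-clear* if $\operatorname{dist}(x_j,S_+)\ge s$ for $j<n$ and $\operatorname{dist}(x_j,S_-)\ge s$ for $j>0$.

**Lemma 2.** *Suppose that the paths of a separated family have $n$ chords, satisfy $\operatorname{dist}(x_0,x_n)\le s$, and are not $s$-clear. Then $\sum W\le Cn(s^\alpha+\theta^n)$.*

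*Proof.* Put $\sigma=\max(Cs^{1/2},\Lambda^{-n/8})$, which we may assume to be small. The map $T$ takes components of $\Omega\setminus S_+$ onto components of $\Omega\setminus S_-$. By (6), each path therefore has an index $j$ with $x_{j-1}$ within $\sigma$ of $S_+$ and $x_j$ within $\sigma$ of $S_-$. By time reversal, assume $j\le(n+1)/2$. At the cost of a factor $Cn$, fix $j$ and a short arc of $S_-$ within $\sigma$ of $x_j$.

Let $J=\lfloor3n/4\rfloor$. We claim that two such paths with the same labels at times $j,\dots,J$ have $|\Delta_j|\le C\sigma$. If $\Delta_{j+1}$ is rising, then $|\Delta_{j+1}|\le C\Lambda^{-n/4}$ by (5), and (6) gives the claim. If it is falling, then $\Delta_j\in\mathcal C^s$. But $\Delta_j$ lies within $2\sigma$ of a vector joining two points of the arc, and that vector is rising. The claim follows again.

Put $\ell=\lfloor\gamma\log(1/\sigma)\rfloor$ with $\gamma$ small. If $j\ge\ell$, fix the labels from time $j$ on. The initial parts $x_0,\dots,x_j$ are separated and end in a set of diameter $C\sigma$. Lemma 1 gives $\sum W_{0j}\le C\sigma^\alpha$. Summation over the fixed labels costs only a constant, by (8) and (9).

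If $j<\ell$, the paths with $c_1\cdots c_{j-1}\le\sigma^{1/2}$ contribute $O(\sigma^{1/4})$, as in Lemma 1. For the others, fix the labels at times $1,\dots,J$. The claim and (6) give $|\Delta_1|\le C^\ell\sigma^{1/2}\le\sigma^{1/4}$, and then $|\Delta_0|\le C\sigma^{1/8}$. Since the paths almost close, their final points also lie in a set of diameter $C\sigma^{1/8}$. Apply Lemma 1 to the parts $x_J,\dots,x_n$, and (9) to the parts $x_0,\dots,x_J$. ∎

We can now show that, apart from a short stretch, the itinerary of a long PO is distributed like that of a random trajectory.

**Theorem 1.** *Let $n$ be large and $1\le m\le n/2$. If $E$ is defined by any condition on the labels of $x_m,\dots,x_{n-m}$, then*

$$|\langle1_E\rangle_n-\mu(E)|\le Cn\theta^m,\tag{10}$$

*with constants depending only on the billiard. In particular $\langle1\rangle_n=1+O(\theta^n)$.*

*Proof.* The proof evaluates a smoothed trace in two ways. Let $\psi$ be an even smooth probability density on the plane, scaled to have support of radius $\eta/2$. Put $\delta_\eta=\psi*\psi$ and $G(x)=T^nx-x$, where $r$ is taken modulo the perimeter of the scatterer. Define

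$$I=\int_E\delta_\eta(G(x))\,dr\,d\varphi=\int d\xi\int_E\psi(x-\xi)\,\psi(T^nx-\xi)\,dr\,d\varphi.\tag{11}$$

The integrand is zero when $x$ and $T^nx$ lie on different scatterers.

For the first evaluation, write $dr\,d\varphi=2|\Gamma|\,d\mu/c$ and replace $c$ in the denominator by $\max(c,\eta^3)$. This changes $I$ by $O(\eta)$. The inner integral becomes $\mu(f_\xi\,1_E\,h_\xi\circ T^n)$, where

$$h_\xi=\psi(\cdot-\xi),\qquad f_\xi=2|\Gamma|h_\xi/\max(c,\eta^3).$$

Their Lipschitz norms are $O(\eta^{-3})$ and $O(\eta^{-9})$. Future labels are constant on local stable manifolds, and past labels are constant on local unstable manifolds. We apply (4) across the first $m-1$ steps, and then across the last $m-1$ steps. The result is $\mu(f_\xi)\mu(E)\mu(h_\xi)+O(\eta^{-12}\theta^m)$. Moreover, $\int\mu(f_\xi)\mu(h_\xi)\,d\xi=1+O(\eta)$, because $\delta_\eta$ loses mass only within $O(\eta)$ of $S_0$. Choosing $\eta=\theta^{m/13}$ gives

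$$I=\mu(E)+O(\eta).\tag{12}$$

For the second evaluation we change variables to $y=G(x)$. By (7),

$$\Theta:=|\operatorname{Tr}DT^n|=(c_0/c_n)M_{11}+M_{22}\asymp\frac1{c_nW}.$$

All entries of $DT^n$ are $O(\Theta)$, and its determinant is $c_0/c_n$. For large $n$ it follows that

$$|\det DG|=\Theta\,(1+O(\Lambda^{-n})),\qquad|\det DG|^{-1}\le CW,\qquad\|DG^{-1}\|\le C.\tag{13}$$

The matrix $DT^nDG^{-1}=1+DG^{-1}$ is bounded too. A tangent vector at an intermediate time is either rising or falling, so (a) bounds it by its value at time $n$ or at time $0$. Thus

$$\|DT^jDG^{-1}\|\le C\qquad(0\le j\le n).\tag{14}$$

For a given itinerary, $G(x)=y$ has at most two solutions. Indeed, the real number $r_n-r_0$ can take at most two values. Solutions with the same value have $\Delta_n=\Delta_0$, which forces $\Delta_0=0$ by (5). Together with (9) and (13), this gives $\langle1\rangle_n\le C$. We may therefore assume that $n\eta^{1/2}$ is small, since (10) is otherwise trivial after adjusting $\theta$.

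Put $s=\eta^{1/2}$. By Lemma 2 and (13), for each $|y|\le\eta$ the solutions which are not $2s$-clear satisfy

$$\sum|\det DG|^{-1}\le Cn(\eta^\alpha+\theta^n).\tag{15}$$

Starting from an $s$-clear solution, we can continue the local inverse of $G$ along straight lines over the whole disc $|y|\le\eta$. No singularity is met, because by (14) every $x_j$ moves by $O(\eta)\ll s$. The itinerary is constant on the resulting branch.

The quantity $\Theta$ is a polynomial with nonnegative coefficients in $\tau_j$, $K_j/c_j$ and $c_0/c_n$, of degree at most one in each. On a branch, each variable changes by a factor $1+O(\eta/s)$. Hence $\Theta$ changes by a factor $1+O(n\eta^{1/2})$.

The branches through distinct $s$-clear periodic points are disjoint, and they contain every $2s$-clear solution. The branch through $x$ contributes

$$1_E(x)\,w(x)\,\big(1+O(n\eta^{1/2}+\Lambda^{-n})\big)$$

to $I$. The rest of $I$ is bounded by (15), and so is the weight of the remaining periodic points (take $y=0$). Comparison with (12) proves (10). The last assertion is the case $E=\Omega$, $m=\lfloor n/2\rfloor$. ∎

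By integration over level sets, (10) also holds for any function of the same labels with values in $[0,1]$.

We turn to the statistics of passages. A passage is specified by its gap $b$ and by $\omega=(\text{scatterer},\text{side},\vartheta)$. Let $d\omega$ be the uniform probability measure, and denote its averages by a bar. Then $\bar R$ is the mean perimeter of the scatterers divided by $2\pi$. Since $c\,dr\,d\varphi=d\vartheta\,d\beta$, the measure of chords in these coordinates is

$$d\mu=d\omega\,db/\bar R.\tag{16}$$

Fix a positive Lipschitz function $g(\omega)$, on which constants may now depend. Let $H$ be the set of collisions whose outgoing chord has a passage with $b<\varepsilon g(\omega)$.

Only finitely many directions give a double tangent of bounded length. At such a direction, the offset between the two parallel tangent lines has a simple zero, since its derivative in $\vartheta$ is the distance between the contact points. Chords with two passages are thus confined to a set of directions of measure $O(\varepsilon)$, and

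$$\mu(H)=\varepsilon\bar g/\bar R+O(\varepsilon^2).\tag{17}$$

**Lemma 3.** *For all $j\ge1$, $\mu(H\cap T^{-j}H)\le C\varepsilon^2$.*

*Proof.* A chord in $H$ meets a tangency when it is turned by $O(\varepsilon)$ about either end. It therefore suffices to bound the measure of paths $x_0,\dots,x_i$, with $i=j-1$, for which $x_0$ is within $C\varepsilon$ of a fixed short arc of $S_-$, and $x_i$ is within $C\varepsilon$ of one of $S_+$. The $C\varepsilon$-neighborhood of $S_0$ has measure $O(\varepsilon^2)$, so we may take the arcs to have tangents in $\mathcal C^u$ and $\mathcal C^s$. For $i=0$ their transversality gives the bound.

For $i\ge1$, take two such paths with the same itinerary. Then $\Delta_0$ is within $C\varepsilon$ of $\mathcal C^u$, and $\Delta_i$ is within $C\varepsilon$ of $\mathcal C^s$. If $\Delta_0$ is falling, it is $O(\varepsilon)$. If it is rising, then so is $\Delta_i$, and $|\Delta_0|\le C|\Delta_i|=O(\varepsilon)$ by (5). By symmetry, $\Delta_i=O(\varepsilon)$ in all cases as well.

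For a fixed itinerary, $(r_0,r_i)$ determines the path, by (5). In these coordinates (7) gives $d\mu=c_0c_iW\,dr_0\,dr_i/(2|\Gamma|)$. Each itinerary thus contributes at most $C\varepsilon^2\sup W$, and (9) completes the proof. ∎

**Theorem 2.** *Let $N$ be the number of chords of a PO which belong to $H$, and fix $0<t\le1$. There is a constant $A$ such that, as $\varepsilon\to0$, uniformly in $n\ge A\log(1/\varepsilon)$,*

$$\big\langle(1-t)^N\big\rangle_n=\exp(-tn\varepsilon\bar g/\bar R)+O\big(\varepsilon\log(1/\varepsilon)\big).\tag{18}$$

*Thus $N$ has a Poisson limit when $n\varepsilon$ converges. The case $t=1$ gives the weight of $N=0$.*

*Proof.* Choose $m\asymp\log(1/\varepsilon)$ with $\theta^m,\Lambda^{-m}\le\varepsilon^{20}$, and choose $A$ so that $n\ge8m$. Call a set of points with given labels at times $-m,\dots,m$ a *cell*. By (5), cells have diameter $O(\Lambda^{-m})$.

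Let $H^-$ be the union of the cells contained in $H$, and $H^+$ the union of those meeting it. Since $b$ and $\omega$ are Lipschitz functions of the chord, (16) gives $\mu(H^+\setminus H^-)=O(\varepsilon^{20})$. Lemma 3, used with $2\varepsilon$, covers $H^+$. By monotonicity it suffices to prove (18) for $H^+$ and for $H^-$.

Let $X$ be the indicator of either set. Put $p=\mu(X)$, $X_j=X\circ T^j$ and $a_n=\mu\big(\prod_{j=0}^{n-1}(1-tX_j)\big)$. By invariance of $\mu$,

$$a_n=a_{n-1}-t\,\mu\Big(X_0\prod_{j=1}^{n-1}(1-tX_j)\Big).$$

As is usual for rare events [9], we open a gap after time zero. Removing the factors with $j\le4m$ costs $O(m\varepsilon^2)$, by Lemma 3. The remaining product decouples from $X_0$ with error $O(\theta^m)$, by (4). Restoring the factors costs $O(mp^2)$. Hence $a_n=(1-tp)a_{n-1}+O(m\varepsilon^2)$. Summing the geometric series gives

$$a_n=e^{-tpn}+O(m\varepsilon)\quad\text{uniformly in }n.\tag{19}$$

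Suppose that $n\le\varepsilon^{-2}$. The average (1) is invariant under cyclic shifts, so Theorem 1 gives $\langle X_j\rangle_n=O(\varepsilon)$ for every $j$. We may therefore omit the chords outside $2m\le j\le n-2m$ at a cost $O(m\varepsilon)$. Theorem 1 applies to the remaining product, and (17) and (19) yield (18).

If $n>\varepsilon^{-2}$, retain only the middle third of the chords. Theorem 1 then bounds the left side of (18) by $O(m\varepsilon)+Cn\theta^{n/4}=O(m\varepsilon)$. The exponential on the right obeys the same bound. ∎

To apply Theorem 2 to diffraction, note that $\zeta(\omega,b)$ lies between positive constants. It is continuous at $(\omega,0)$ except at the finitely many double tangents. For small $b$, the functions $\zeta R^{-1/3}$ and $\zeta^{1/2}$ can therefore be enclosed between positive Lipschitz functions of $\omega$ with arbitrarily close averages. In the averages below, $\zeta$ is taken at $b=0$.

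Choosing $\varepsilon=k^{-1/3}$, we obtain, as $k\to\infty$ and uniformly in $n\ge A\log k$,

$$\text{weight of PO's avoiding the penumbra}=\exp\Big(-\frac{2\,\overline{\zeta R^{-1/3}}}{\bar R}\,\frac n{k^{1/3}}\Big)+o(1).\tag{20}$$

Glancing reflections do not alter this formula. They occupy a set of measure $O(k^{-2/3})$. Enlarging this set to a union of cells and using Theorem 1, we see that they affect a weight $O(nk^{-2/3})=o(1)$ when $n\le k^{1/2}$. For larger $n$, both sides of (20) are already $o(1)$.

Choosing instead $\varepsilon=k^{-1/2}$, we find for any fixed $\nu_0>0$

$$\text{weight of PO's with all }\nu\ge\nu_0=\exp\Big(-\frac{\sqrt\pi\,\nu_0\,\overline{\zeta^{1/2}}}{\bar R}\,\frac n{k^{1/2}}\Big)+o(1).\tag{21}$$

Each weight tends to one below its scale and to zero above it, so both exponents are sharp. Since $\Phi(0)=\frac12$, almost all the weight at $n\gg k^{1/2}$ belongs to orbits with a Fresnel factor close to $\frac12$.

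The many factors along one orbit could conceivably compensate each other. Our last result shows that they do not. Let $\mathcal F$ be the product of the factors (3) over all passages of a PO with $b<k^{-1/3}g(\omega)$, and let $\log\mathcal F$ be the sum of their principal logarithms. The result does not depend on the choice of the border $g$. Define

$$\kappa=-\frac{\overline{\zeta^{1/2}}}{\bar R}\int_0^\infty\log\big(1-\tfrac12\operatorname{erfc}v\big)\,dv>0.\tag{22}$$

**Theorem 3.** *Let $k\to\infty$ with $A\log k\le n\le k^2$. Outside a set of PO's whose weight tends to zero,*

$$\mathcal F\to1\quad\text{if }\frac n{k^{1/2}}\to0,\qquad\quad\log\mathcal F=-\big(1+i+o(1)\big)\frac{\kappa n}{k^{1/2}}\quad\text{if }\frac n{k^{1/2}}\to\infty.\tag{23}$$

*Proof.* We have $\Phi(\nu)=1-\frac12\operatorname{erfc}v$ with $v=e^{-i\pi/4}(\pi/2)^{1/2}\nu$. The representation

$$\operatorname{erfc}v=\frac2{\sqrt\pi}\,e^{-v^2}\int_0^\infty e^{-s^2-2vs}ds$$

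shows that $|\operatorname{erfc}v|\le|e^{-v^2}|\min(1,C/|v|)$ for $|\arg v|\le\pi/4$. Hence $|\log\Phi|\le C/(1+\nu)$, and the contour may be rotated to real $v$:

$$\int_0^\infty\log\Phi\,d\nu=\frac{1+i}{\sqrt\pi}\int_0^\infty\log\big(1-\tfrac12\operatorname{erfc}v\big)\,dv.\tag{24}$$

Put $\varepsilon=k^{-1/3}$, and let $f$ be the sum of $\log\Phi$ over the boundedly many passages of one chord. By (16),

$$\mu(|f|^2)\le Ck^{-1/2},\qquad\mu(f)=\frac1{\bar R}\int d\omega\int_0^{\varepsilon g(\omega)}\log\Phi\,db.$$

Directions within $\varepsilon^{1/2}$ of a double tangent contribute $O(\varepsilon^{1/2}k^{-1/2}\log k)$ to $\mu(f)$. For the other directions, the chord ends on the same scatterers throughout the $b$ integration, with $c\ge\varepsilon^{1/2}/C$ at both ends. Thus $|\partial\zeta/\partial b|\le C\varepsilon^{-1/2}$, and

$$\frac{\partial\nu}{\partial b}=\Big(\frac k{\pi\zeta(\omega,0)}\Big)^{1/2}\big(1+O(\varepsilon^{1/2})\big).$$

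Change variables to $\nu$. The upper limit is of order $k^{1/6}$, and the integral of $|\log\Phi|$ up to it is $O(\log k)$. Equation (24) then gives

$$\mu(f)=-\big(1+i+o(1)\big)\kappa k^{-1/2}.\tag{25}$$

Take $m$ and the cells as in Theorem 2. Let $\tilde f$ equal, on each cell, the value of $f$ at one of its points. Then $|f-\tilde f|\le Ck^{1/2}\varepsilon^{20}$, except on cells which straddle $b=\varepsilon g$. These cells have total measure $O(\varepsilon^{20})$. Since $n\le\varepsilon^{-6}$, Theorem 1 shows that the PO's visiting them have weight $o(1)$. So do the PO's with a passage outside $2m\le j\le n-2m$. For all other PO's,

$$\log\mathcal F=Y+o(1),\qquad Y=\sum_{j=2m}^{n-2m}\tilde f\circ T^j.$$

The function $\tilde f$ is bounded and vanishes outside $H^+$. Its covariances under $\mu$ are $O(\varepsilon^2)$ at lags $1\le j\le4m$, by Lemma 3. At larger lags they are $O(\theta^{j-2m})$, by (4). Consequently

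$$\operatorname{Var}_\mu Y\le Cn\big(k^{-1/2}+mk^{-2/3}\big)\le Cnk^{-1/2}.$$

Chebyshev's inequality and (25) give both limits for $Y$ under $\mu$. Since $Y$ depends only on the labels at times $m,\dots,n-m$, Theorem 1 transfers them to the PO's. ∎

To summarize, the estimated threshold $k^{2/3}$ is replaced by two proved and shorter ones. A typical PO enters the penumbra after about $k^{1/3}$ chords, but its total Fresnel factor stays close to one until about $k^{1/2}$ chords. At the Heisenberg length this factor has modulus $\exp[-(\mathrm{const}+o(1))k^{1/2}]$. The full orbit sum need not be small there, since glancing and classically forbidden orbits also contribute [1].

Three limitations should be stated. First, the rules (2) and (3) are taken from the semiclassical theory of [1,2], and we have not bounded their error for the wave equation. Rescaling the penumbra border or $\nu$ by bounded factors would leave the exponents in (20) and (21) unchanged. Second, the results concern the stability weights (1), which are the weights that give uniform coverage of phase space. Counting all PO's equally is a different problem. Third, the proofs use the finite horizon, so they do not cover the square with a single disc which serves as the numerical example in [1].

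---

[1] H. Primack, H. Schanz, U. Smilansky and I. Ussishkin, Phys. Rev. Lett. **76**, 1615 (1996); chao-dyn/9508005.

[2] H. Primack, H. Schanz, U. Smilansky and I. Ussishkin, J. Phys. A **30**, 6693 (1997); chao-dyn/9611009.

[3] H. Primack and U. Smilansky, Phys. Rep. **327**, 1 (2000); chao-dyn/9907006.

[4] P. Dahlqvist, J. Phys. A **32**, 7317 (1999); chao-dyn/9812017.

[5] H. M. Nussenzveig, Ann. Phys. (N.Y.) **34**, 23 (1965).

[6] J. H. Hannay and A. M. Ozorio de Almeida, J. Phys. A **17**, 3429 (1984).

[7] M. Pollicott and R. Sharp, *On the Hannay–Ozorio de Almeida sum formula* (2009).

[8] A. Kangabire, *Trace formula for billiard flow on surfaces with concave boundary*, arXiv:2609.22571.

[9] J. M. Freitas, N. Haydn and M. Nicol, arXiv:1311.2649; M. Carney, M. Holland and M. Nicol, arXiv:1909.04748.

[10] N. Chernov and R. Markarian, *Chaotic Billiards* (American Mathematical Society, 2006).

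[11] V. Baladi and M. F. Demers, J. Amer. Math. Soc. **33**, 381 (2020); arXiv:1807.02330.

[12] V. Baladi and M. F. Demers, *Thermodynamic formalism for dispersing billiards*, J. Mod. Dyn. **18** (2022); arXiv:2009.10936.

[13] M. Stenlund, J. Stat. Phys. **140**, 154 (2010); arXiv:0908.0027.
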